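\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{V^{\rm TF}}
\newcommand{\rtf}{\rho^{\rm TF}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{AN EXPLICIT APPROXIMATE GREEN FUNCTION\\ AND A SHORT PROOF OF\\ SCOTT'S CORRECTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Elementary semiclassical methods, such as bracketing or the usual coherent
states, give the leading term in the sum of the negative eigenvalues of
$-h^2\Delta-V$. Their relative error is at best of order $h$. For a large
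molecule this is exactly the size of the first correction to the Thomas-Fermi
energy. To reach that correction one needs a smaller error, and one needs it
uniformly enough to approach the Coulomb singularities.

The Thomas-Fermi term is due to Lieb and Simon~\cite{LS}. The correction
proposed by Scott~\cite{Scott} was established for atoms by Hughes~\cite{Hughes}
(lower bound) and by Siedentop and Weikard~\cite{SW} (upper and lower bounds).
Their arguments use spherical symmetry. Ivrii and Sigal~\cite{IS} treated
molecules by microlocal and multi-scale analysis. Much finer expansions are now
known, with long proofs; see Fefferman and Seco~\cite{FeS}, Ivrii~\cite{Ivrii},
and the review~\cite{FMS}.

The simplest earlier proof for molecules that we know of is that of Solovej and
Spitzer~\cite{SS}, which was extended to a relativistic model in~\cite{SSS}.
They develop a calculus of coherent states with operator valued symbols and use
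it to prove local upper and lower bounds. These bounds, and the local trial
states, are then glued together by a continuous multi-scale partition of unity.

The proof given here needs neither an operator calculus nor a multi-scale
partition. It estimates the spectral function at one point $x$ at a time, by
means of the single function
\begin{equation}\label{eq:intro}
 y\mapsto\frac{1}{4\pi h^2|y-x|}
 \exp\Bigl(-\frac{|y-x|}{h}\Bigl[\kappa-\frac{\nabla V(x)\cdot(y-x)}{4\kappa}\Bigr]\Bigr),
 \qquad \kappa=\sqrt{-V(x)-\zeta}.
\end{equation}
Differentiation and the Cauchy-Schwarz inequality show that a cut-off version
of (\ref{eq:intro}) approximates the Green function as long as
$\im\zeta\ge h^{2/3}$. One contour integral then gives the local energy with
relative error $h^{4/3}$ and the density with relative error $h^{2/3}$. The
estimates are two-sided and use two derivatives of $V$. Since they are
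pointwise, we can just integrate them over $x$. The deep eigenvalues are
handled by enclosing them between those of hydrogen.

To state the result, let nuclei of charges $Z=(Z_1,\ldots,Z_M)$ be placed at
$R=(R_1,\ldots,R_M)$, and let $N=|Z|=\sum_kZ_k$ be an integer. The neutral
molecule is described by
\[
 H(Z,R)=\sum_{i=1}^N\Bigl(-\tfrac12\Delta_i-\sum_{k=1}^M\frac{Z_k}{|x_i-R_k|}\Bigr)
 +\sum_{i<j}\frac1{|x_i-x_j|}
\]
on $\bigwedge^NL^2(\R^3\times\{-1,1\})$. Put $E(Z,R)=\inf\spec H(Z,R)$, and let
$E^{\rm TF}(Z,R)$ be the Thomas-Fermi energy defined in Sect.~\ref{sec:tf}.
Neither quantity includes the repulsion of the nuclei.

\begin{thm}[Scott correction]\label{thm:main}
Let $Z=|Z|(z_1,\ldots,z_M)$ with all $z_k>0$, and let
$R=|Z|^{-1/3}(r_1,\ldots,r_M)$ with $|r_j-r_k|>r_0>0$ for $j\ne k$. As
$|Z|\to\infty$,
\[
 E(Z,R)=E^{\rm TF}(Z,R)+\tfrac12\sum_{k=1}^MZ_k^2+{\cal O}(|Z|^{2-1/24}),
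\]
with an implied constant depending only on $z_1,\ldots,z_M$ and $r_0$.
\end{thm}

The two halves of the theorem are Lemmas~\ref{lm:lower} and~\ref{lm:upper}. It
contains the main theorem of~\cite{SS}, in which the error is
${\cal O}(|Z|^{2-1/30})$. Microlocal methods give smaller errors still; the
point of this paper is the proof.

Several of the ingredients have a history. Deducing pointwise spectral
asymptotics from the Green function goes back to Carleman and
Avakumovi\'c~\cite{Av}. Frank and Sabin~\cite{FrS} extended that method to
singular potentials in three dimensions, in the high energy rather than the
semiclassical regime. Resolvent estimates close to the real axis were used by
Agmon and Kannai~\cite{AK}, and our contour argument is a variant of
Pleijel's~\cite{Pl}. The bracket in (\ref{eq:intro}) is the linearization of
the physicists' rule of evaluating $V$ at the midpoint of $x$ and $y$; see,
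e.g.,~\cite{MS}. Separating the inner electrons by their binding energy, rather
than their position, is the idea of Schwinger's formal
derivation~\cite{Schwinger}; see also \cite[Ch.~3]{Englert}. The rescaling by
the distance to the nuclei comes from~\cite{IS}. The use of the exact hydrogen
sum and the reduction of the many-body problem in Sect.~\ref{sec:scott}
follow~\cite{SS}. No result of these works is assumed below. Unlike the method
of~\cite{SS}, ours is tailored to the Laplacian in three dimensions.

Section~\ref{sec:prel} lists the standard facts that we quote and derives the
required bounds on the Thomas-Fermi potential. The Green function is estimated
in Sect.~\ref{sec:green} and the spectral function in Sect.~\ref{sec:sc}. In
Sect.~\ref{sec:sctf} we specialize to the Thomas-Fermi potential, and in
Sect.~\ref{sec:scott} we return to the molecule.

\section{Preliminaries}\label{sec:prel}

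\subsection{Analytic tools}

We write $t_+=\max\{t,0\}$ and $t_-=\min\{t,0\}$, so that $\Tr[H]_-$ is the sum
of the negative eigenvalues of $H$. It is the infimum of $\Tr[H\gamma]$ over
finite rank operators $0\le\gamma\le1$ with range in the form domain. The norm
of $L^2(\R^3)$ is $\|\cdot\|$. Positive constants $c,C$ may change from line to
line. They are universal in Sects.~\ref{sec:green} and~\ref{sec:sc}, and
elsewhere depend at most on $z_1,\ldots,z_M$ and $r_0$.

For real $V\in L^2(\R^3)+L^\infty(\R^3)$ the operator $-h^2\Delta-V$ is
self-adjoint on the Sobolev space $W^{2,2}$ and bounded below. Its negative
spectrum is discrete if $V\to0$ at infinity~\cite{RS}. Functions in $W^{2,2}$
are continuous and obey the Sobolev and Hardy inequalities
\begin{equation}\label{eq:sob}
 \|\psi\|_\infty^2\le C\|\Delta\psi\|^{3/2}\|\psi\|^{1/2},\qquad
 \bigl\||x|^{-1}\psi\bigr\|\le2\|\nabla\psi\|.
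\end{equation}
For finitely many smooth real functions with bounded gradients and
$\sum\theta_k^2=1$, the IMS formula reads
$-\Delta=\sum\theta_k(-\Delta)\theta_k-\sum|\nabla\theta_k|^2$. If $U$ is
smooth in a ball $B$ and $B'$ is a smaller concentric ball, then
\cite[Chs.~3, 4]{GT}
\begin{equation}\label{eq:interior}
 \sup_{B'}|\nabla U|\le C\sup_B(|U|+|\Delta U|),\qquad
 \sup_{B'}|\nabla^2U|\le C\sup_B(|U|+|\Delta U|+|\nabla\Delta U|),
\end{equation}
where $C$ depends on the radii and $|\nabla^2U|$ is the operator norm of the
Hessian. For real $f$ the Coulomb energy
$D(f)=\frac12\iint f(x)|x-y|^{-1}f(y)\,dx\,dy$ satisfies~\cite{LL}
\begin{equation}\label{eq:hls}
 0\le D(f)\le C\|f\|_{6/5}^2 .
\end{equation}

Three many-body inequalities will be used, and only in Sect.~\ref{sec:scott}.
If $\psi$ is a normalized antisymmetric $N$-electron wave function with density
$\rho_\psi$, the Lieb-Thirring~\cite{LT} and Lieb-Oxford~\cite{LO} inequalities
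state that
\begin{equation}\label{eq:ltlo}
 \int\rho_\psi^{5/3}\le C\Bigl\langle\psi,-\sum_i\Delta_i\psi\Bigr\rangle,\qquad
 \Bigl\langle\psi,\sum_{i<j}\frac1{|x_i-x_j|}\psi\Bigr\rangle
 \ge D(\rho_\psi)-C\int\rho_\psi^{4/3}.
\end{equation}
If $P$ is a projection on $L^2(\R^3)$ with range in $W^{2,2}$, density
$\rho_P(x)=P(x,x)$, and $2\Tr P\le N$, then
\begin{equation}\label{eq:slater}
 E(Z,R)\le2\Tr\Bigl[\Bigl(-\tfrac12\Delta-\sum_k\frac{Z_k}{|x-R_k|}\Bigr)P\Bigr]+D(2\rho_P).
\end{equation}
This is the elementary case of Lieb's variational principle~\cite{LiebVP}. One
takes the Slater determinant that fills $\Ran P$ with both spins, drops the
negative exchange term, and moves any remaining electrons to infinity.

\subsection{Thomas-Fermi theory}\label{sec:tf}

With $z_k$ and $r_k$ as in Theorem~\ref{thm:main}, so that $\sum z_k=1$, let
$V_0(x)=\sum_kz_k|x-r_k|^{-1}$ and
\[
 E^{\rm TF}({\bf z},{\bf r})=\inf\Bigl\{\tfrac3{10}(3\pi^2)^{2/3}\int\rho^{5/3}
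 -\int V_0\rho+D(\rho)\ :\ 0\le\rho\in L^1\cap L^{5/3}\Bigr\}.
\]
The energy $E^{\rm TF}(Z,R)$ is defined in the same way, and by scaling it
equals $N^{7/3}E^{\rm TF}({\bf z},{\bf r})$. We quote the following classical
facts from \cite{LS,Lieb}.

\begin{thm}[Thomas-Fermi minimizer]\label{thm:tf}
There is a unique minimizer $\rtf$. It has integral $1$ and satisfies
\begin{equation}\label{eq:tfeq}
 \V:=V_0-\rtf*|x|^{-1}=\tfrac12(3\pi^2\rtf)^{2/3}.
\end{equation}
The potential $\V$ is smooth away from the nuclei, and
$\max_k\V_k\le\V\le\sum_k\V_k$. Here $\V_k$ is the potential of the neutral
atom of charge $z_k$ at $r_k$, which lies between two positive multiples of
$\min\{|x-r_k|^{-1},|x-r_k|^{-4}\}$.
\end{thm}

Inserting (\ref{eq:tfeq}) into the functional gives
\begin{equation}\label{eq:tfenergy}
 E^{\rm TF}({\bf z},{\bf r})+D(\rtf)=-\tfrac25\int\V\rtf .
\end{equation}
Let $d(x)=\min_k|x-r_k|$ and $w=\min\{d^{-1},d^{-4}\}$. By Theorem~\ref{thm:tf},
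\begin{equation}\label{eq:tfsize}
 c\,w\le\V\le C\,w .
\end{equation}
Integrals of functions of $d$ will always be estimated by
$\int f(d(x))\,dx\le M\int f(|x|)\,dx$, valid for $f\ge0$.

\begin{lemma}[Estimates on $\V$]\label{lm:tf}
We have
\begin{align}
 |\nabla^j\V(y)|&\le Cw(x)d(x)^{-j}
 &&\text{for } |y-x|\le d(x)/2,\ j=0,1,2,\label{eq:tfder}\\
 \bigl|\V(x)-z_k|x-r_k|^{-1}\bigr|&\le C
 &&\text{for } |x-r_k|\le r_0/2.\label{eq:tfsing}
\end{align}
For $0<t\le1$ the function $u_t=(\V)^{3/2}-(\V-t)_+^{3/2}$ satisfies
\begin{equation}\label{eq:tftail}
 c\,t^{3/4}\le\int u_t\le C\,t^{3/4},\qquad\|u_t\|_{6/5}\le C\,t^{7/8}.
\end{equation}
\end{lemma}

\begin{proof}
On $|y|<3/4$ the function $U(y)=\V(x+d(x)y)/w(x)$ satisfies $0<U\le C$. By
(\ref{eq:tfeq}), $\Delta U$ is a numerical constant times
$d(x)^2w(x)^{1/2}U^{3/2}$, and $d^2w^{1/2}\le1$. The first estimate in
(\ref{eq:interior}) bounds $\nabla U$, and hence $\nabla\Delta U$, on
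$|y|<2/3$. The second then bounds $\nabla^2U$ on $|y|\le1/2$. This is
(\ref{eq:tfder}).

By (\ref{eq:tfsize}), $\rtf$ is bounded in $L^1\cap L^{5/3}$. Hence
$\rtf*|x|^{-1}\le C$, which gives (\ref{eq:tfsing}).

The ratio of $u_t$ to $(\V)^{1/2}\min\{\V,t\}$ lies between $1$ and $3/2$. Thus
(\ref{eq:tfsize}) gives $u_t\le C\min\{d^{-6},td^{-2}\}$ everywhere, and
$u_t(x)\ge c|x-r_1|^{-6}$ for $|x-r_1|\ge t^{-1/4}$. Integration yields
(\ref{eq:tftail}).
\end{proof}

\section{The approximate Green function}\label{sec:green}

In this section and the next, $H=-h^2\Delta-V$ with any real
$V\in L^2+L^\infty$. The spectral function of $H$ and its semiclassical
approximation are
\begin{align}
 n(x,\lambda)&=\sup\bigl\{|\psi(x)|^2:\ \psi\in\Ran{\bf 1}(H<\lambda),\ \|\psi\|\le1\bigr\},
 \label{eq:n}\\
 n_0(x,\lambda)&=(6\pi^2h^3)^{-1}(V(x)+\lambda)_+^{3/2}.\notag
\end{align}
When $\Ran{\bf 1}(H<\lambda)$ has an orthonormal basis of eigenfunctions
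$\psi_j$, we have $n(x,\lambda)=\sum_j|\psi_j(x)|^2$.

We work at $x=0$ and first recall how $n$ is related to the Green function. By
(\ref{eq:sob}), for every $\zeta\notin\spec H$ there is a unique
$g_\zeta\in L^2$ with
\[
 \int g_\zeta\,(H-\zeta)\psi=\psi(0)\qquad\text{for all }\psi\in W^{2,2}.
\]
(Integrals and dot products contain no complex conjugation.) We abbreviate this
as $(H-\zeta)g_\zeta=\delta_0$. If $G,F\in L^2$ satisfy
$(H-\zeta)G=\delta_0+F$ in the same sense, then uniqueness gives
\begin{equation}\label{eq:compare}
 G-g_\zeta=(H-\zeta)^{-1}F\in W^{2,2},\qquad\text{and so}\qquad
 (G-g_\zeta)(0)=\int g_\zeta F .
\end{equation}

Fix a real $\zeta_0<\inf\spec H$. Then $g_{\zeta_0}$ is real. Let $d\sigma(t)$
be $(t-\zeta_0)^2$ times the spectral measure of $H$ in the vector
$g_{\zeta_0}$. For $\psi$ as in (\ref{eq:n}) we have
$\psi(0)=\langle(H-\zeta_0){\bf 1}(H<\lambda)g_{\zeta_0},\psi\rangle$, and
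therefore
\[
 n(0,\lambda)=\sigma((-\infty,\lambda)).
\]
Define the regular part of the Green function by
\[
 m(\zeta)=\lim_{y\to0}\Bigl(g_\zeta(y)-\frac1{4\pi h^2|y|}\Bigr).
\]
Apply (\ref{eq:compare}) with $G=g_{\zeta_0}$ and
$F=(\zeta_0-\zeta)g_{\zeta_0}$. It shows that the limit exists for all $\zeta$
if it exists for one, that $g_\zeta=(H-\zeta_0)(H-\zeta)^{-1}g_{\zeta_0}$, and
that $m(\zeta)-m(\zeta_0)=(\zeta-\zeta_0)\int g_\zeta g_{\zeta_0}$. Thus
\begin{equation}\label{eq:herglotz}
 m(\zeta)=m(\zeta_0)+\int\Bigl(\frac1{t-\zeta}-\frac1{t-\zeta_0}\Bigr)d\sigma(t),
 \qquad m(\zeta_0)\in\R .
\end{equation}
For the constant potential $V(0)$ the corresponding function is
\[
 m_0(\zeta)=-\frac{\kappa}{4\pi h^3},\qquad\kappa=\sqrt{-V(0)-\zeta},\quad\re\kappa>0 .
\]
If $\zeta_0<-V(0)$, an elementary integral shows that $m_0$ satisfies
(\ref{eq:herglotz}) with $d\sigma(t)$ replaced by $\partial_tn_0(0,t)\,dt$.

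\begin{thm}[Green function estimate]\label{thm:green}
Let $0<h\le1$, and let $V$ be $C^2$ in the unit ball with
$|V|,|\nabla V|,|\nabla^2V|\le1$ there. Suppose that
\[
 \re\zeta\le1,\qquad\dist(\zeta,\spec H)\ge h^{2/3},\qquad
 \tau:=\dist(\zeta,[-V(0),\infty))\ge h^{2/3}.
\]
Then $m(\zeta)$ exists and
$|m(\zeta)-m_0(\zeta)|\le Ch^{-1}(\tau^{-3}+\tau^{-3/2})$.
\end{thm}

\begin{proof}
Write $r=|y|$ and set
\[
 b=-\frac{\nabla V(0)}{4\kappa},\qquad\Phi(y)=r(\kappa+b\cdot y),\qquad
 G_0=\frac{e^{-\Phi/h}}{4\pi h^2r}.
\]
For $y\ne0$ we have $\nabla\Phi=(\kappa+b\cdot y)y/r+rb$, and hence
\[
 \nabla\Phi\cdot\nabla\Phi=\kappa^2+4\kappa\,b\cdot y+3(b\cdot y)^2+r^2\,b\cdot b,
 \qquad\Delta\Phi=\frac2r(\kappa+2b\cdot y)=\frac2r\,\partial_r\Phi .
\]
Now $h^2\Delta G_0=[\nabla\Phi\cdot\nabla\Phi-h(\Delta\Phi-\frac2r\partial_r\Phi)]G_0$.
The term of order $h$ vanishes, and we find, for $y\ne0$,
\begin{equation}\label{eq:key}
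 (H-\zeta)G_0=-\bigl[V(y)-V(0)-\nabla V(0)\cdot y+3(b\cdot y)^2+r^2\,b\cdot b\bigr]G_0 .
\end{equation}
The rest of the proof consists in cutting off $G_0$ and estimating two norms.

The number $\tau$ is the distance from $\kappa^2$ to $(-\infty,0]$, and
$\re\kappa^2\ge-2$. Therefore
\[
 \tau\le|\kappa|^2\le2+\tau,\qquad\tau\le\bigl|\kappa^2+|\kappa|^2\bigr|=2|\kappa|\re\kappa .
\]
We introduce a cut-off radius $L$, a decay length $s$, and an error size $\e$ by
\[
 L=\frac{|\kappa|^2}{2+\tau},\qquad s=\frac{h|\kappa|}{\tau},\qquad
 \e=\frac{s^2}L=\frac{h^2(2+\tau)}{\tau^2}.
\]
Since $\tau/(2+\tau)\ge h^{2/3}/3$, they satisfy
\begin{equation}\label{eq:params}
 \tfrac13h^{2/3}\le L\le\min\{1,\tfrac12|\kappa|^2\},\qquad
 \e\tau\le3h^{4/3}\le27L^2,\qquad\e\le3h^{2/3}.
\end{equation}
We have $|b|\le1/(4|\kappa|)$ and $|\re b|\le\re\kappa/(4|\kappa|^2)$. For
$r\le L$ this gives $|\nabla\Phi|\le2|\kappa|$ and
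$\re\Phi\ge\frac12r\re\kappa\ge hr/(4s)$, so that
\begin{equation}\label{eq:decay}
 |G_0|\le h^{-2}r^{-1}e^{-r/(4s)} .
\end{equation}

Fix a smooth $\chi$ with compact support in the open unit ball and $\chi=1$ for
$r\le1/2$. Let $G(y)=\chi(y/L)G_0(y)$. The function $G-(4\pi h^2r)^{-1}$ is
Lipschitz near $0$, and its value at $0$ is $m_0(\zeta)$. By Green's formula
and the density of $C_0^\infty$ in $W^{2,2}$, we get
$(H-\zeta)G=\delta_0+F$, where $F$ is the pointwise value of $(H-\zeta)G$ away
from $0$.

For $r\le L$ the bracket in (\ref{eq:key}) is at most $r^2/L=\e(r/s)^2$ in
absolute value. The terms of $F$ in which $\chi$ is differentiated live on
$L/2\le r\le L$. There they are bounded by $|G_0|$ times
\[
 C\Bigl(\frac{h|\kappa|}L+\frac{h^2}{L^2}\Bigr)\le C\,\frac{h|\kappa|}L
 =C\,\frac{\e\tau}{L^2}\,\e\Bigl(\frac Ls\Bigr)^3\le C\e\Bigl(\frac rs\Bigr)^3,
\]
where we used $|\kappa|\ge h^{1/3}$ and (\ref{eq:params}). Hence
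$|F|\le C\e(1+r/s)^3|G_0|$ for $r\le L$, and (\ref{eq:decay}) gives
\[
 \|G\|\le Ch^{-2}s^{1/2},\qquad\|F\|\le C\e h^{-2}s^{1/2}.
\]
By the first identity in (\ref{eq:compare}) and by (\ref{eq:params}),
$\|g_\zeta\|\le\|G\|+h^{-2/3}\|F\|\le Ch^{-2}s^{1/2}$. By the second,
$m(\zeta)$ exists and
\[
 |m(\zeta)-m_0(\zeta)|\le\|g_\zeta\|\,\|F\|\le Ch^{-4}\e s
 \le Ch^{-1}(2+\tau)^{3/2}\tau^{-3}.\qedhere
\]
\end{proof}

\section{Semiclassical estimate of $n(x,\lambda)$}\label{sec:sc}

\begin{thm}[Pointwise semiclassics]\label{thm:local}
Let $h$ and $V$ be as in Theorem~\ref{thm:green}. Then
\begin{align}
 \Bigl|\int_{\lambda_1}^{\lambda_2}(n-n_0)(0,\lambda)\,d\lambda\Bigr|
 &\le Ch^{-5/3}+Ch^{-1}(\lambda_2-\lambda_1)^{1/2}
 &&\text{for }\lambda_1<\lambda_2\le1,\label{eq:loc1}\\
 |(n-n_0)(0,\lambda)|&\le Ch^{-7/3}&&\text{for }\lambda\le0.\label{eq:loc2}
\end{align}
\end{thm}

\begin{proof}
Let $\Gamma$ be a path that starts at a real point to the left of both
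$\spec H$ and $-V(0)$, runs through the open upper half plane, and comes down
vertically to a real point $\lambda$. For real $t$ to the right of the starting
point, the change of $\arg(t-\zeta)$ along $\Gamma$ is $-\pi$ if $t<\lambda$
and $0$ if $t>\lambda$. Hence
\[
 \im\int_\Gamma\frac{\lambda-\zeta}{t-\zeta}\,d\zeta=\pi(\lambda-t)_+,\qquad
 \im\int_\Gamma(\lambda-\zeta)\,d\zeta=0 .
\]
It follows from (\ref{eq:herglotz}) that
\begin{equation}\label{eq:inversion}
 \im\int_\Gamma(\lambda-\zeta)m(\zeta)\,d\zeta=\pi\int(\lambda-t)_+\,d\sigma(t)
 =\pi\int_{-\infty}^\lambda n(0,t)\,dt .
\end{equation}
Fubini's theorem applies because $|\lambda-\zeta|\le|t-\zeta|$ on the final
vertical piece, so that the integrand is bounded by a multiple of the
$\sigma$-integrable function $(t-\zeta_0)^{-2}$. The same formula holds for
$m_0$ and $n_0$.

Put $\eta=h^{2/3}$ and $T=\lambda_2-\lambda_1+\eta$, and let $K$ be large. Let
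$\Gamma_0$ follow the quarter circle with center $\lambda_1$ from
$\lambda_1-K$ to $\lambda_1+iK$, and then descend to $\lambda_1+iT$. For
$j=1,2$ let $\Gamma_j$ continue horizontally to $\lambda_j+iT$, and then
descend to $\lambda_j$. With $f=m-m_0$, formula (\ref{eq:inversion}) shows that
the integral in (\ref{eq:loc1}) equals
\[
 \frac1\pi\im\Bigl[(\lambda_2-\lambda_1)\int_{\Gamma_0}f\,d\zeta
 +\int_{\Gamma_2}(\lambda_2-\zeta)f\,d\zeta-\int_{\Gamma_1}(\lambda_1-\zeta)f\,d\zeta\Bigr].
\]
On the quarter circle, Theorem~\ref{thm:green} gives $|f|\le Ch^{-1}K^{-3/2}$.
This part therefore disappears as $K\to\infty$.

At height $\xi\ge\eta$ on the straight pieces, the same theorem gives
$|f|\le C\omega(\xi)$, where $\omega(\xi)=h^{-1}(\xi^{-3}+\xi^{-3/2})$. These
parts contribute at most
\[
 C\Bigl(T\int_T^\infty\omega(\xi)\,d\xi+T^2\omega(T)+\int_\eta^T\xi\,\omega(\xi)\,d\xi\Bigr)
 \le Ch^{-1}(\eta^{-1}+T^{1/2}),
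\]
which is bounded by the right side of (\ref{eq:loc1}).

There remain the two segments $\zeta=\lambda_j+i\xi$, $0<\xi<\eta$. On them
$(\lambda_j-\zeta)\,d\zeta=\xi\,d\xi$ is real, so only $\im f$ matters. By
(\ref{eq:herglotz}),
\[
 \xi\im m(\lambda_j+i\xi)=\int\frac{\xi^2}{(t-\lambda_j)^2+\xi^2}\,d\sigma(t)
\]
is non-negative and increasing in $\xi$, and likewise for $m_0$. Each segment
thus contributes at most
\[
 \eta^2\im(m+m_0)(\lambda_j+i\eta)
 \le\eta^2\bigl(2\im m_0(\lambda_j+i\eta)+C\omega(\eta)\bigr)\le C\eta^2h^{-3}=Ch^{-5/3}.
\]
Here we used that $2(\im\kappa)^2=|\kappa^2|-\re\kappa^2\le5$ at
$\lambda_j+i\eta$. This proves (\ref{eq:loc1}).

Since $n(0,\cdot)$ is increasing, $n(0,\lambda)$ lies between its averages over
$[\lambda-\eta,\lambda]$ and $[\lambda,\lambda+\eta]$. By (\ref{eq:loc1}) these
are within $Ch^{-7/3}$ of the corresponding averages of $n_0$. The latter are
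within $C\eta h^{-3}=Ch^{-7/3}$ of $n_0(0,\lambda)$, and (\ref{eq:loc2})
follows.
\end{proof}

\begin{cor}[Rescaled semiclassics]\label{cor:scaled}
Suppose that $V$ is $C^2$ in the ball of radius $\ell$ about $x$, with
$|\nabla^jV|\le A\ell^{-j}$ there for $j=0,1,2$, and that $h^2\le A\ell^2$.
Then, for $\lambda_1<\lambda_2\le0$ and $\lambda\le0$,
\begin{align*}
 \Bigl|\int_{\lambda_1}^{\lambda_2}(n-n_0)(x,t)\,dt\Bigr|
 &\le Ch^{-5/3}A^{11/6}\ell^{-4/3}+Ch^{-1}A\ell^{-2}(\lambda_2-\lambda_1)^{1/2},\\
 |(n-n_0)(x,\lambda)|&\le Ch^{-7/3}A^{7/6}\ell^{-2/3}.
\end{align*}
\end{cor}

\begin{proof}
The operator $H$ is unitarily equivalent to
$A(-\tilde h^2\Delta-\widetilde V)$, where $\tilde h=hA^{-1/2}\ell^{-1}\le1$
and $\widetilde V(y)=A^{-1}V(x+\ell y)$. The spectral functions are related by
$n(x,\lambda)=\ell^{-3}\tilde n(0,\lambda/A)$, and similarly for $n_0$. Now
apply Theorem~\ref{thm:local}.
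\end{proof}

\section{Semiclassics for the Thomas-Fermi potential}\label{sec:sctf}

From now on $H=-h^2\Delta-\V$, and $n,n_0$ refer to this operator. For
$\nu\ge0$ let
\begin{align*}
 S(\nu)&=\Tr[H+\nu]_-=-\int_{\R^3}\int_{-\infty}^{-\nu}n(x,\lambda)\,d\lambda\,dx,\\
 S_0(\nu)&=-\frac1{15\pi^2h^3}\int(\V-\nu)_+^{5/2}
 =-\int_{\R^3}\int_{-\infty}^{-\nu}n_0(x,\lambda)\,d\lambda\,dx .
\end{align*}

\begin{thm}[Scott corrected semiclassics]\label{thm:onebody}
There is $h_0>0$, depending only on $z_1,\ldots,z_M$ and $r_0$, such that for
$0<h\le h_0$ and $0\le\nu\le1$
\begin{equation}\label{eq:onebody}
 \Bigl|S(\nu)-S_0(\nu)-\frac1{8h^2}\sum_kz_k^2\Bigr|\le Ch^{-15/8}.
\end{equation}
For these $h$ there is also a spectral projection $P$ of $H$ with
\begin{gather}
 \Tr P\le\int n_0(x,0)\,dx,\qquad\Tr[HP]\le S(0)+Ch^{-15/8},\label{eq:P1}\\
 D\bigl(\rho_P-n_0(\cdot,0)\bigr)\le Ch^{-3-15/8}.\label{eq:P2}
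\end{gather}
\end{thm}

The Scott term comes entirely from the deep eigenvalues. We treat those first.

\begin{lemma}[Hydrogen comparison]\label{lm:hydrogen}
There is a constant $a$ such that for $0<h\le1$ and $\mu\ge2a$
\[
 \Bigl|S(\mu)-S_0(\mu)-\frac1{8h^2}\sum_kz_k^2\Bigr|\le C(h^{-3}\mu^{-3/2}+h^{-1}\mu^{1/2}).
\]
\end{lemma}

\begin{proof}
The operator $H_k=-h^2\Delta-z_k|x-r_k|^{-1}$ has the eigenvalues
$-z_k^2/(2hj)^2$, $j\ge1$, with multiplicities $j^2$. For all $X>0$ we have
$\sum_{1\le j\le X}(j^2-X^2)=-\frac23X^3+\frac12X^2+{\cal O}(X)$. Taking
$X=z_k/(2h\sqrt\mu)$ gives, for every $\mu>0$,
\begin{equation}\label{eq:hyd}
 \sum_k\Tr[H_k+\mu]_-=Y(\mu)+\frac1{8h^2}\sum_kz_k^2+{\cal O}(h^{-1}\mu^{1/2}),
\end{equation}
where
\[
 Y(\mu)=-\sum_k\frac{z_k^3}{12h^3\sqrt\mu}
 =-\frac1{15\pi^2h^3}\sum_k\int\Bigl(\frac{z_k}{|x-r_k|}-\mu\Bigr)_+^{5/2}dx .
\]
The last equality uses $\int_0^1t^{-1/2}(1-t)^{5/2}dt=5\pi/16$.

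Choose smooth functions $\varphi_k$ with $|\nabla\varphi_k|\le C$, equal to $0$
for $|x-r_k|\le r_0/4$ and to $\pi/2$ for $|x-r_k|\ge r_0/2$. Put
$\theta_k=\cos\varphi_k$ and $\theta_0=\prod_k\sin\varphi_k$. The balls
$|x-r_k|\le r_0/2$ are disjoint, so $\sum_{k=0}^M\theta_k^2=1$. We apply the
IMS formula to $H$ with this partition, and to $H_k$ with the partition
$\cos\varphi_k,\sin\varphi_k$. The potential of $H$ is bounded on the support
of $\theta_0$, and that of $H_k$ on the support of $\sin\varphi_k$. Together
with (\ref{eq:tfsing}) this gives, for a large constant $a$ and all
$\mu\ge2a$,
\[
 H+\mu\ge\sum_{k=1}^M\theta_k(H_k+\mu-a)\theta_k,\qquad
 H_k+\mu+a\ge\theta_k(H+\mu)\theta_k .
\]
Take the trace of the first inequality against ${\bf 1}(H<-\mu)$, and of the
second against $P_k={\bf 1}(H_k<-\mu-a)$. Since
$0\le\sum_k\theta_kP_k\theta_k\le1$, the variational principle yields
\[
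 \sum_k\Tr[H_k+\mu-a]_-\le S(\mu)\le\sum_k\Tr[H_k+\mu+a]_- .
\]
For large $a$ we also have $Y(\mu-a)\le S_0(\mu)\le Y(\mu+a)$. Indeed, the
integrands vanish outside the balls, and inside the $k$-th ball they are
compared by (\ref{eq:tfsing}). The lemma now follows from (\ref{eq:hyd}) and
$Y(\mu+a)-Y(\mu-a)\le Ch^{-3}\mu^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onebody}]
Let $\mu=h^{-3/4}$. We use Corollary~\ref{cor:scaled} at a point $x$ with
$d=d(x)\ge h^2$, taking
\[
 \ell=\frac d2,\qquad A=\frac{C_0}{d(1+d)} .
\]
For a large constant $C_0$, the bounds on the potential hold by
(\ref{eq:tfder}), and $h^2\le A\ell^2$. We obtain
\begin{align}
 \Bigl|\int_{-\mu}^{-\nu}(n-n_0)(x,\lambda)\,d\lambda\Bigr|&\le Ch^{-5/3}d^{-19/6},
 \label{eq:tf1}\\
 |(n-n_0)(x,\lambda)|&\le Ch^{-7/3}d^{-11/6}(1+d)^{-7/6}\qquad(\lambda\le0).\label{eq:tf2}
\end{align}
In (\ref{eq:tf1}) we absorbed the second error term of the corollary, which is
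at most $Ch^{-11/8}d^{-3}(1+d)^{-1}$, into the first.

The bound (\ref{eq:tf2}) also holds for $0<d<h^2$. To see this, note that
$0\le\V\le V_0$, so Hardy's inequality gives
\[
 \|\V\psi\|\le2\|\nabla\psi\|\le\tfrac12h^2\|\Delta\psi\|+2h^{-2}\|\psi\| .
\]
The first of these inequalities implies $H\ge-h^{-2}$. A unit vector
$\psi\in\Ran{\bf 1}(H<0)$ therefore has $\|H\psi\|\le h^{-2}$, and hence
$\|\Delta\psi\|\le6h^{-4}$. By (\ref{eq:sob}) and (\ref{eq:n}) we get
$n(x,0)\le Ch^{-6}$. Thus for $d<h^2$ and $\lambda\le0$ both $n$ and $n_0$ are
at most $Ch^{-3}d^{-3/2}\le Ch^{-7/3}d^{-11/6}$, as claimed.

We now integrate over $x$, using (\ref{eq:tf1}) where $d>d_0:=h^{5/4}$ and
(\ref{eq:tf2}) elsewhere:
\[
 \bigl|(S-S_0)(\nu)-(S-S_0)(\mu)\bigr|\le Ch^{-5/3}d_0^{-1/6}+C\mu h^{-7/3}d_0^{7/6}
 =C(h^{-15/8}+h^{-13/8}).
\]
With our choice of $\mu$ the error in Lemma~\ref{lm:hydrogen} is
$C(h^{-15/8}+h^{-11/8})$. This proves (\ref{eq:onebody}).

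To find $P$ we lower the Fermi level slightly. Let
${\cal N}=\int n_0(x,0)\,dx$ and
\[
 Q(\nu)=\nu{\cal N}-S(\nu)+S(0).
\]
Since $n_0(\cdot,0)-n_0(\cdot,-t)=(6\pi^2h^3)^{-1}u_t$, the estimate
(\ref{eq:onebody}) shows that for $0\le\nu\le1$
\[
 Q(\nu)=\frac1{6\pi^2h^3}\int_0^\nu\!\!\int u_t(x)\,dx\,dt+{\cal O}(h^{-15/8}).
\]
By (\ref{eq:tftail}) the first term lies between $ch^{-3}\nu^{7/4}$ and
$Ch^{-3}\nu^{7/4}$. We fix $\nu=C_1h^{9/14}$ with $C_1$ so large that
$Q(\nu)\ge0$. For small $h$ we then have $2\nu\le1$ and
$Q(2\nu)\le Ch^{-15/8}$.

Let $P={\bf 1}(H<-\nu)$. The number of eigenvalues below $\lambda$ increases
with $\lambda$, so
\[
 S(2\nu)-S(\nu)\le\nu\Tr P\le S(\nu)-S(0)=\nu{\cal N}-Q(\nu).
\]
The right inequality gives $\Tr P\le{\cal N}$. The left one gives
\[
 \Tr[HP]=S(\nu)-\nu\Tr P\le2S(\nu)-S(2\nu)=S(0)-2Q(\nu)+Q(2\nu),
\]
and (\ref{eq:P1}) follows. Finally $\rho_P=n(\cdot,-\nu)$, and the function
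$d^{-11/6}(1+d)^{-7/6}$ is bounded in $L^{6/5}$. By (\ref{eq:tf2}) and
(\ref{eq:tftail}),
\[
 \|\rho_P-n_0(\cdot,0)\|_{6/5}\le Ch^{-7/3}+Ch^{-3}\nu^{7/8}\le Ch^{-39/16}.
\]
Now (\ref{eq:hls}) gives (\ref{eq:P2}).
\end{proof}

\section{Proof of the Scott correction for molecules}\label{sec:scott}

Let $N=|Z|$ be large and $h=2^{-1/2}N^{-1/3}$. After scaling lengths by
$N^{-1/3}$, the operator $N^{-4/3}H(Z,R)$ becomes
\[
 {\cal H}=\sum_{i=1}^N\bigl(-h^2\Delta_i-V_0(x_i)\bigr)+\frac1N\sum_{i<j}\frac1{|x_i-x_j|}.
\]
By (\ref{eq:tfeq}) and (\ref{eq:tfenergy}),
\begin{equation}\label{eq:match}
 2n_0(\cdot,0)=N\rtf,\qquad2S_0(0)=N\bigl(E^{\rm TF}({\bf z},{\bf r})+D(\rtf)\bigr).
\end{equation}
Consequently
\[
 {\cal E}:=2S_0(0)+\frac1{4h^2}\sum_kz_k^2-ND(\rtf)
 =N^{-4/3}\Bigl(E^{\rm TF}(Z,R)+\tfrac12\sum_kZ_k^2\Bigr).
\]
As $N^{4/3}h^{-15/8}=CN^{2-1/24}$, Theorem~\ref{thm:main} follows from the next
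two lemmas. In both we complete the square in the Coulomb energy:
\begin{equation}\label{eq:square}
 -\int V_0\rho+N^{-1}D(\rho)=-\int\V\rho+N^{-1}D(\rho-N\rtf)-ND(\rtf).
\end{equation}

\begin{lemma}[Lower bound]\label{lm:lower}
$\inf\spec{\cal H}\ge{\cal E}-Ch^{-15/8}$.
\end{lemma}

\begin{proof}
Let $\psi$ be a normalized antisymmetric wave function with
$T_\psi=\langle\psi,-\sum_i\Delta_i\psi\rangle<\infty$. The Cauchy-Schwarz and
Lieb-Thirring inequalities bound the error term in the Lieb-Oxford inequality
(\ref{eq:ltlo}):
\[
 CN^{-1}\int\rho_\psi^{4/3}\le CN^{-1/2}T_\psi^{1/2}\le h^4T_\psi+Ch^{-1}.
\]
From (\ref{eq:square}), $D\ge0$, and the Pauli principle we conclude that
\[
 \langle\psi,{\cal H}\psi\rangle\ge2\Tr\bigl[-(h^2-h^4)\Delta-\V\bigr]_--ND(\rtf)-Ch^{-1}.
\]
Apply (\ref{eq:onebody}) with $\nu=0$ and with $h\sqrt{1-h^2}$ in place of $h$.
This replacement changes $S_0(0)$ by ${\cal O}(h^{-1})$ and the Scott term by
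${\cal O}(1)$, so the lemma follows.
\end{proof}

\begin{lemma}[Upper bound]\label{lm:upper}
$\inf\spec{\cal H}\le{\cal E}+Ch^{-15/8}$.
\end{lemma}

\begin{proof}
The projection $P$ of Theorem~\ref{thm:onebody} satisfies $2\Tr P\le N$, by
(\ref{eq:P1}) and (\ref{eq:match}). The rescaled form of (\ref{eq:slater}),
together with (\ref{eq:square}) and (\ref{eq:match}), gives
\[
 \inf\spec{\cal H}\le2\Tr[HP]+4N^{-1}D\bigl(\rho_P-n_0(\cdot,0)\bigr)-ND(\rtf).
\]
Since $N^{-1}=2^{3/2}h^3$, the middle term is at most $Ch^{-15/8}$ by
(\ref{eq:P2}). The other two add up to at most ${\cal E}+Ch^{-15/8}$ by
(\ref{eq:P1}) and (\ref{eq:onebody}).
\end{proof}

\end{document}
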